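\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fka}{\mathfrak a}
\newcommand{\M}{\mathfrak M}
\newcommand{\calR}{\mathcal R}
\newcommand{\K}{\mathrm K}
\newcommand{\Kos}{\mathbb K}
\newcommand{\rma}{\mathrm a}
\newcommand{\rmH}{\mathrm H}
\newcommand{\RG}{\mathbf R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Almost Gorenstein Rees algebras in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

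\begin{abstract}
Let $I$ be an ideal in a Cohen-Macaulay local ring $(R,\m)$. We prove that an almost Gorenstein graded Rees algebra $\calR(I)$ is Gorenstein if its canonical module is generated in degrees less than half the height of $I$, or if $I$ is a proper power of an ideal of height at least four with Cohen-Macaulay Rees algebra. In dimension at least three we determine all $R$ for which $\calR(\m)$ is almost Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}

Goto, Matsuoka, Taniguchi, and Yoshida \cite{GMTY1} proved that integrally closed primary ideals in two-dimensional regular local rings have almost Gorenstein Rees algebras. They suggested that such algebras become rare in higher dimension. Our aim is to prove a general theorem to this effect.

Let $(R,\m)$ be a $d$-dimensional Cohen-Macaulay local ring with a canonical module and infinite residue field $k$. Let $I\subsetneq R$ be an ideal of height $g\ge 2$. Write $\calR=\calR(I)=R[It]$, $G=\calR/I\calR$, and $\M=\m\calR+\calR_+$. When $\calR$ is Cohen-Macaulay, let $b$ be the largest degree of a minimal homogeneous generator of the graded canonical module $\K_\calR$, and put
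$$c=\max\{1,\,-\rma(G)-1\}.$$

\begin{thm}\label{main}
Suppose that $\calR$ is Cohen-Macaulay and that one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $2b-c\le g-2$. For example, $b<g/2$.
\item $I=J^n$, where $n\ge2$ and $\calR(J)$ is Cohen-Macaulay, and either $g\ge4$ or $g=d=3$.
\end{enumerate}
Then:
\begin{enumerate}[$(1)$]
\item $\calR$ is an almost Gorenstein graded ring if and only if it is Gorenstein.
\item $\calR_\M$ is an almost Gorenstein local ring if and only if either $\calR$ is Gorenstein, or $R$ is regular and $G$ is Gorenstein with $\rma(G)\le-3$.
\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
Let $g\ge3$.
\begin{enumerate}[$(1)$]
\item The conclusions of Theorem \ref{main} hold if $\calR$ is Cohen-Macaulay, $\rma(G)>-g$, and $\K_G$ is generated in a single degree.
\item For every $I$, only finitely many of the algebras $\calR(I^n)$ are almost Gorenstein, in either the graded or the local sense.
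\end{enumerate}
\end{cor}

The same method gives an almost Gorenstein counterpart of the theorem of Goto and Shimoda \cite{GS}, according to which $\calR(\m)$ is Gorenstein exactly when $G$ is Gorenstein with $\rma(G)=-2$.

\begin{thm}\label{GSthm}
Let $d\ge3$, let $I$ be $\m$-primary, and let $Q$ be a parameter ideal which is a reduction of $I$. Assume that $I=\m$ or that $(Q+I^2):I=I$. Then the following are equivalent.
\begin{enumerate}[$(1)$]
\item $\calR$ is an almost Gorenstein graded ring.
\item $R$ is Gorenstein, $G$ is Cohen-Macaulay, $I^{d-1}\subseteq Q$, and for $1\le j\le d-2$ one has
$$\m(Q:I^j)\subseteq Q+I^{d-1-j}\quad\text{and}\quad I(Q:I^j)\subseteq Q+I^{d-j}.$$
\end{enumerate}
If $I=\m$, these conditions hold if and only if $\calR_\M$ is an almost Gorenstein local ring.
\end{thm}

Both proofs rest on a non-vanishing theorem for Ulrich modules (Theorem \ref{key}). It concerns a local version of the matrix with which Eisenbud and Schreyer \cite{ES} express the Chow form of an Ulrich sheaf. The determinant of that matrix vanishes on sequences which are not systems of parameters. We use the fact that the matrix itself is nonzero on every algebraically independent sequence. This lets us work with homogeneous elements, although Rees algebras lack homogeneous systems of parameters.

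Almost Gorenstein rings were introduced in dimension one by Barucci and Fr\"oberg \cite{BF} and by Goto, Matsuoka, and Phuong \cite{GMP}. The general definition is due to Goto, Takahashi, and Taniguchi.

\begin{defn}[\cite{GTT}]
A Cohen-Macaulay module $C\neq0$ over a local ring $(A,\n)$ is an {\it Ulrich module} if $\mu_A(C)=\mathrm e^0_\n(C)$. A Cohen-Macaulay local ring $A$ is an {\it almost Gorenstein local ring} if there is an exact sequence $0\to A\to\K_A\to C\to0$ in which $C$ is zero or Ulrich. A Cohen-Macaulay graded ring $S$, with $S_0$ local and graded maximal ideal $\M$, is an {\it almost Gorenstein graded ring} if there is a graded exact sequence $0\to S\to\K_S(-\rma(S))\to C\to0$ in which $C_\M$ is zero or Ulrich.
\end{defn}

Earlier work in dimension at least three treats particular families. These include parameter ideals \cite{GTT,GMTY2,GRTT}, socle ideals \cite{GMTY2}, and linearly presented perfect ideals of height two \cite[Theorem 3.1]{GMTY1}. The results closest to Theorem \ref{main} are \cite[Theorems 1.6 and 3.9]{GMTY4}, which deal with powers of the maximal ideal of a regular local ring and with good ideals in Gorenstein rings. In \cite[Conjecture 1.4]{GRTT} it was conjectured that the base ring of an almost Gorenstein graded Rees algebra is Gorenstein. This fails in height two by \cite[Corollary 1.5]{GMTY4}, but Theorems \ref{main} and \ref{GSthm} establish it for the ideals they cover. We do not classify all almost Gorenstein Rees algebras, and Example \ref{236} shows that new behavior occurs outside our hypotheses.

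Theorem \ref{main} and Corollary \ref{maincor} are proved in Section 2. Section 3 settles the case $b=1$, which includes all Cohen-Macaulay Rees algebras with $g=d=2$. There the joint reduction condition of \cite{GMTY1} turns out to be necessary as well as sufficient. Theorem \ref{GSthm} is proved in Section 4.

We use the following facts from \cite[Lemma 3.1, Proposition 2.2, and Corollary 3.10]{GTT}. Let $(A,\n)$ be a Cohen-Macaulay local ring of dimension $D+1$ with infinite residue field, let $f\in\K_A$, and put $C=\K_A/Af$. A reduction {\it on} $C$ means a reduction modulo $\Ann C$.
\begin{enumerate}[(F1)]
\item If $\dim C\le D$, then $\Ann f=0$. If $\Ann f=0$, then $C$ is zero or Cohen-Macaulay of dimension $D$.
\item A Cohen-Macaulay module $C$ of dimension $D$ is Ulrich if and only if $\n C=(\xi)C$ for some $\xi=\xi_1,\dots,\xi_D$ in $\n$. The equality then holds whenever $\xi$ generates a reduction of $\n$ on $C$.
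\item If $A$ is not Gorenstein and $\n C=(\xi)C$, then $f\notin\n\K_A$. Hence $\n\K_A=(\xi)\K_A+\n f$.
\end{enumerate}
Koszul complexes are denoted by $\Kos_\bullet$ and $\Kos^\bullet$, and length by $\ell$.

\section{Proof of Theorem \ref{main}}

We start with Ulrich modules. Let $(A,\n,k)$ be a Noetherian local ring with $k$ infinite, and let $C$ be an Ulrich $A$-module of dimension $D\ge1$. Put $V=\n/\n^2$, $P=\operatorname{Sym}V$, and $N=\gr_\n(C)$. For $q\in\n$ let $q^*$ be its class in $V$. We call $q_1,\dots,q_i\in\n$ {\it independent on} $C$ if $q_1^*,\dots,q_i^*$ are algebraically independent in $P/\Ann N$.

Choose $\xi$ as in (F2). Then $N=\gr_{(\xi)}(C)$ is a free $k[\xi^*]$-module with a basis in degree $0$. So $N$ is Cohen-Macaulay of dimension $D$, and $H=\rmH^D_{P_+}(N)$ satisfies
$$H_j=0\ \text{ for } j>-D,\qquad \dim_kH_{-D}=\mu_A(C).$$
For any sequence $q=q_1,\dots,q_D$ in $\n$, the augmentation $\Kos_\bullet(q;A)\to k$ induces a map
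$$\gamma_q:\Ext^D_A(k,C)\longrightarrow \rmH^D(q;C)=C/(q)C\longrightarrow C/\n C.$$
The map $\gamma_\xi$ is bijective, because $\xi$ is $C$-regular and $\n C=(\xi)C$.

\begin{thm}\label{key}
If $q=q_1,\dots,q_D$ is independent on $C$, then $\gamma_q\ne0$.
\end{thm}

\begin{proof}
We first pass to $N$. Let $y$ be a minimal generating sequence of $\n$. Given $z\in\Ext^D_A(k,C)$, represent its image in $\rmH^D(y;C)$ by a cocycle and reduce it modulo $\n$. This gives a map $c_z:\bigwedge^DV\to N_0$ depending only on $z$. The cocycle identity, read modulo $\n^2C$, says that $c_z$ is a cocycle of degree $-D$ in $\Kos^\bullet(V;N)=\Hom_k(\bigwedge^\bullet V,N)$. Since $\Kos_\bullet(q;A)\to k$ factors through $\Kos_\bullet(y;A)$, we have
$$\gamma_q(z)=c_z(q_1^*\wedge\dots\wedge q_D^*).$$
The same formula for $\xi$ shows that $z\mapsto c_z$ is injective. There are no nonzero coboundaries in $\Kos^D(V;N)_{-D}$, and $\rmH^D(V;N)_{-D}=(0:_HV)_{-D}=H_{-D}$ has dimension $\mu_A(C)$. Hence the $c_z$ exhaust this space. It remains to show that the restriction
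$$\rho:\rmH^D(V;N)_{-D}\longrightarrow\rmH^D(q^*;N)_{-D}=N_0$$
is nonzero.

As in \cite{ES}, we use hypercohomology on $\mathbb P=\operatorname{Proj}P$. For a sequence $u$ in $V$ one has $\RG_{P_+}\Kos^\bullet(u;N)\cong\Kos^\bullet(u;H)[-D]$, naturally in $u$. The $D$-th cohomology of this complex is $(0:_Hu)$, whose component of degree $-D$ is $H_{-D}$. Therefore, with $L=\Kos_\bullet(q^*;N)$, the map $\rho$ is identified with the first map of the exact sequence
$$\rmH^0_{P_+}(L)_0\longrightarrow \rmH^0(L)_0=N_0\overset{\sigma}{\longrightarrow}\mathbb H^0(\mathbb P,\widetilde L).$$
We must show that $\sigma$ is not injective. Let $L'=\Kos_\bullet(q_1^*,\dots,q_{D-1}^*;N)\subseteq L$. Since $H(-j)_0=0$ for $j\le D-1$, the local cohomology of $L'$ vanishes in degree $0$. Thus $N_0\cong\mathbb H^0(\mathbb P,\widetilde{L'})$, and $\sigma$ is the map induced by $L'\subseteq L$.

The support $Y$ of $\widetilde N$ has dimension $D-1$. By independence, the map $Y\setminus\mathrm V(q^*)\to\mathbb P^{D-1}$ defined by $q^*$ is dominant. So its fiber over a general $k$-point is finite and nonempty. An invertible linear change of $q^*$ only multiplies $\rho$ by a nonzero scalar, so we may assume that this point is $(0:\dots:0:1)$. The fiber
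$$Z=\bigl(Y\cap\mathrm V(q_1^*,\dots,q_{D-1}^*)\bigr)\setminus\mathrm V(q_D^*)$$
is then open and closed in the support of the cohomology of $\widetilde{L'}$. Hence $\mathbb H^0_Z(\mathbb P,\widetilde{L'})$ is a direct summand of $\mathbb H^0(\mathbb P,\widetilde{L'})$. It is nonzero, being the sum of the stalks at $Z$ of the sheaf associated with $N/(q_1^*,\dots,q_{D-1}^*)N$. On this summand $\sigma$ factors through $\mathbb H^0_Z(\mathbb P,\widetilde L)$, which is zero because $\widetilde L$ is exact where $q_D^*\neq0$.
\end{proof}

\begin{lem}\label{indep}
$(1)$ Let $\fka\supseteq\Ann C$ be a proper ideal. If the classes of $q_1,\dots,q_i\in\n$ in degree one of $\gr_\n(A/\fka)$ are algebraically independent, then $q_1,\dots,q_i$ is independent on $C$.

$(2)$ An independent sequence extends to one of length $D$ by elements of any given generating set of $\n$.
\end{lem}

\begin{proof}
(1) Let $F$ be a form of degree $\nu$ over $A$ with $F(q)C\subseteq\n^{\nu+1}C$. The determinant trick gives $F(q)^s\in\n^{\nu s+1}+\Ann C$ for some $s>0$. Hence $F^s$, and so $F$, has all its coefficients in $\n$.

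(2) The sequence stays algebraically independent modulo some minimal prime $\p$ of $\Ann N$. Otherwise a power of a product of relations, one for each such prime, would annihilate $N$. Since $N$ is Cohen-Macaulay, $\dim P/\p=D$. Now extend the sequence to a transcendence basis of $P/\p$.
\end{proof}

Next let $S=R[S_1]$ be a Cohen-Macaulay standard graded ring with $S_0=R$, of dimension $D+1\ge2$ and with graded maximal ideal $\M$. For $f\in\K_S$, not necessarily homogeneous, put $C(f)=(\K_S/Sf)_\M$. We call $f$ {\it admissible} if its annihilator in $S_\M$ is zero and $C(f)$ is zero or Ulrich. Thus $S_\M$ is almost Gorenstein exactly when an admissible element exists.

\begin{prop}\label{ineq}
Suppose that $\K_S$ is generated in degrees at most $b$, and let $f\in[\K_S]_{\ge e}$ be admissible with $C=C(f)\ne0$. Then
$$\dim C/\m C\le 2b-e.$$
\end{prop}

\begin{proof}
Let $i=\dim C/\m C$. The maximal ideal of $S_\M/(\m S_\M+\Ann C)$ has a reduction generated by $i$ elements of $S_1$. By Lemma \ref{indep} they extend, by elements of $\m\cup S_1$, to an independent sequence $q$ of length $D$. The sum $\iota$ of its degrees is at least $i$. Let $F_\bullet$ be a graded free resolution of $k$ over $S$, with differential $\partial$. Let $\kappa\in F_D$ be the image of the top basis element under a graded comparison map $\Kos_\bullet(q;S)\to F_\bullet$. Then $\deg\kappa=\iota$.

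By Theorem \ref{key} there is $z$ with $\gamma_q(z)\ne0$. We have an exact sequence
$$0\to\Ext^D_{S_\M}(k,C)\overset{\delta}{\longrightarrow}\Ext^{D+1}_S(k,S)\overset{f}{\longrightarrow}\Ext_S^{D+1}(k,\K_S).$$
Its middle term is the graded dual of $\K_S/\M\K_S$, so it lives in degrees $\ge-b$. Represent $\delta(z)$ by a cocycle $\zeta:F_{D+1}\to S$ whose homogeneous components have degrees $\ge-b$. Then $f\zeta$ is a coboundary whose components have degrees $\ge e-b$. Each component is itself a coboundary. Hence $f\zeta=\eta\partial$ for a map $\eta:F_D\to\K_S$ whose components have degrees $\ge e-b$.

Up to sign, $\eta$ modulo $Sf$ represents $z$. So $\gamma_q(z)$ is the class of $\pm\eta(\kappa)\in[\K_S]_{\ge\iota+e-b}$. Since this class is nonzero, $\iota+e-b\le b$.
\end{proof}

For Veronese subrings there is a bound which does not involve $b$. Recall that $S^{(n)}$ is Cohen-Macaulay with canonical module $(\K_S)^{(n)}$, because local cohomology commutes with the Veronese functor (cf. \cite{GW}).

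\begin{prop}\label{ver}
Suppose that $S_+$ has positive height, and let $S'=S^{(n)}$ with $n\ge2$. If $f\in\K_{S'}$ is admissible for $S'$, with cokernel $C'\neq0$, then $\dim C'/\m C'\le2$.
\end{prop}

\begin{proof}
Let $(A,\n)$ be the localization of $S'$ at its graded maximal ideal. Then $B=S_\M=S\otimes_{S'}A$ is finite over $A$ and is $\mathbb Z/n$-graded, with $A$ as its part of degree $0$. The annihilator of $f$ in $B$ is $\mathbb Z/n$-graded and meets $A$ trivially. So it is killed by a power of $S_+$, and therefore vanishes. By (F1), $C=(\K_S/Sf)_\M$ is a Cohen-Macaulay $B$-module of dimension $D$. Its part of degree $0$ is $C'$.

Suppose that $i=\dim C'/\m C'\ge3$, and put $\fka=\m A+\Ann_AC'$. Choose $p_1,\dots,p_i\in S_1$ generating a reduction of the maximal ideal of $B/\fka B$. Then $p_1^n,\dots,p_i^n$ generate a reduction of $\n(B/\fka B)$. Taking degree $0$, they generate a reduction of $\n/\fka$. Lemma \ref{indep} gives a sequence
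$$q=p_1^n,\,p_2^n,\,p_3^n,\,q_4,\dots,q_D$$
in $\n$ which is independent on $C'$. We show that $\gamma_q=0$, contrary to Theorem \ref{key}.

Let $\Lambda=\mathbb Z[X_1,X_2,X_3]$ act on $B$ by $X_j\mapsto p_j$. Let $F_\bullet$ be the Eagon-Northcott resolution of $\Lambda/(X)^n$. It has length $3$, and $F_3$ is generated in degree $n+2$. A graded comparison map $\Kos_\bullet(X_1^n,X_2^n,X_3^n;\Lambda)\to F_\bullet$ therefore sends the top basis element into $(X)^{2n-2}F_3$. Put
$$E_\bullet=F_\bullet\otimes_\Lambda\Kos_\bullet(q_4,\dots,q_D;B).$$
This is a free complex of length $D$. Since $2n-2\ge n$, the induced map $\Kos_\bullet(q;B)\to E_\bullet$ sends the top basis element into $\n E_D$.

Let $z\in\Ext^D_A(k,C')$, viewed as a socle element of $\rmH^D_\n(C')\subseteq\rmH^D_\n(C)$. It is killed by $(p_1,p_2,p_3)^n$ and by $q_4,\dots,q_D$. As $C$ is Cohen-Macaulay, $1\mapsto z$ gives a morphism
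$$E_\bullet\to\rmH_0(E_\bullet)\to\rmH^D_\n(C)\cong\RG_\n(C)[D]\to C[D]$$
in the derived category of $B$. It is represented by a linear map $E_D\to C$. Its composite with $\Kos_\bullet(q;B)\to E_\bullet$ is the image of $z$ in $\rmH^D(q;C)$. This image thus lies in $\n C/(q)C$. Since $\n C\cap C'=\n C'$, we get $\gamma_q(z)=0$.
\end{proof}

Taking $R=k$ gives the next statement, which is \cite[Example 10.8]{GTT} for polynomial rings.

\begin{cor}
Let $S$ be a Cohen-Macaulay standard graded $k$-algebra with $\dim S\ge4$, and let $n\ge2$. If $S^{(n)}$ is almost Gorenstein in either sense, then it is Gorenstein.
\end{cor}

We return to $\calR=\calR(I)$, and assume until the proof of Corollary \ref{maincor} that it is Cohen-Macaulay. Then $\dim\calR=d+1$ and $\rma(\calR)=-1$. Put $K=\K_\calR$. Thus $\calR$ is an almost Gorenstein graded ring exactly when $K_1$ contains an admissible element. The following description of $K$ is known \cite{HSV,TVZ}.

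\begin{lem}\label{filt}
The ring $G$ is Cohen-Macaulay. There are submodules $\K_R=\omega_0\supseteq\omega_1\supseteq\cdots$ with $I\omega_n\subseteq\omega_{n+1}$ and
$$K\cong\bigoplus_{n\ge1}\omega_nt^n,\qquad \K_G\cong\bigoplus_{n\ge1}\omega_{n-1}/\omega_n .$$
Put $\beta=-\rma(G)-1\ge0$. Then $\omega_n=\K_R$ for $n\le\beta$, and $b\ge c$. Moreover:
\begin{enumerate}[$(1)$]
\item If $\K_G$ is generated in degrees at most $s+1$, then $\omega_n=I\omega_{n-1}$ for $n>s$, and so $b\le\max\{1,s\}$.
\item If $I$ is $\m$-primary, then $b\le d-1$.
\item If $G$ is Gorenstein and $\beta\ge1$, then $R$ is Gorenstein and $K\cong\sum_{n=1}^\beta\calR t^n$.
\end{enumerate}
\end{lem}

\begin{proof}
The sequences $0\to\calR_+\to\calR\to R\to0$ and $0\to\calR_+(1)\to\calR\to G\to0$ show that $G$ is Cohen-Macaulay. With $\Omega=\Hom_\calR(\calR_+,K)$, their duals are
$$0\to K\to \Omega\to\K_R\to0,\qquad 0\to K\overset{u}{\to}\Omega(-1)\to\K_G\to0.$$
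So $\Omega_0=\K_R$, and $\Omega_n=K_n$ for $n\ne0$. Also $u(at\cdot w)=aw$ for $a\in I$ and $w\in\Omega$. The modules $\omega_n=u^n(\Omega_n)$ therefore give $\Omega=\bigoplus_{n\ge0}\omega_nt^n$ and $\K_G=t\Omega/K$. As $\K_G$ starts in degree $\beta+1$, we have $\omega_\beta=\K_R$. It follows that $K$ has a minimal generator of degree $c$.

(1) For $n>s$ we have $\omega_n=I\omega_{n-1}+\omega_{n+1}$. Since $\omega_{n+1}=I\omega_n$ for $n\gg0$, descending induction applies.

(2) Let $Q^*$ be generated by a linear system of parameters of $G$. Then
\begin{equation}\label{art}
\K_G/Q^*\K_G\cong(G/Q^*)^\vee(-d),
\end{equation}
where $^\vee$ is the graded Matlis dual. So (1) applies with $s=d-1$.

(3) Apply (1) with $s=\beta$. The module $\K_R/I\K_R=[\K_G]_{\beta+1}$ is cyclic. So $\K_R\cong R$, and $\omega_n=I^{n-\beta}$ for $n\ge\beta$.
\end{proof}

\begin{lem}\label{move}
Suppose that $\calR_\M$ is almost Gorenstein but not Gorenstein. Then $K_{\ge c}$ contains an admissible element. If $I=\m$, then so does $K_1$.
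\end{lem}

\begin{proof}
Let $f$ be admissible and $r=\mu_\calR(K)$. The ring $\gr_\M(\calR)=\bigoplus_{j,n}\m^jI^n/\m^{j+1}I^n$ becomes $\gr_\m(R)$ modulo the initial forms of $It$, and $\calR/\m\calR$ modulo those of $\m$. Both quotients have dimension at most $d$. So we can choose a subsystem of parameters $\xi=\xi_1,\dots,\xi_d$ of $\calR_\M$ with two properties. First, it generates a reduction of $\M$ on $C(f)$. Second, in the one-dimensional ring $(A,\n)=\calR_\M/(\xi)$, both $(It)A$ and $\m A$ are reductions of $\n$.

For general $a\in I$ the ideal $(at)A$ is a reduction of $\n$. Hence the fraction $\upsilon=a/(at)$ is integral over $A$. If $I=\m$, then $aA$ is a reduction too, and $\upsilon^{-1}$ is also integral.

By (F3), the module $\K_A=K_\M/(\xi)K_\M$ satisfies $\n\K_A=\n f$ and $\ell(\K_A/Af)=r-1$. Identify it with a fractional ideal so that $f=1$. Then $\K_A\subseteq\n:\n$. Let $B$ be the finite extension of $A$ generated by $\K_A$ and $\upsilon$, and also by $\upsilon^{-1}$ if $I=\m$. For $n\ge1$ and $w\in\omega_{n+1}$, the relation $(at)(wt^n)=a(wt^{n+1})$ gives
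$$wt^n=\upsilon\cdot wt^{n+1}\quad\text{in }B.$$
Let $W=K_{\ge c}$, or let $W=K_1$ if $I=\m$. The displayed relation shows that $WB\supseteq\K_A\ni1$. Since $B$ is semilocal and $k$ is infinite, some $f'\in W$ maps to a unit of $B$. Then $\ell(B/Af')=\ell(B/A)$, whence
$$\ell\bigl(C(f')/(\xi)C(f')\bigr)=\ell(\K_A/Af')=r-1\le\mu(C(f')).$$
So $\M C(f')=(\xi)C(f')$, and $f'$ is admissible by (F1) and (F2).
\end{proof}

\begin{prop}\label{small}
Suppose that $\calR$ is not Gorenstein. Let $f$ be admissible, and assume that $C=C(f)$ satisfies $\dim C/\m C\le g-2$. Then $R$ is regular and $G$ is Gorenstein with $\rma(G)\le-3$.
\end{prop}

\begin{proof}
Let $\varphi$ be the class of $tf$ in $\K_G=t\Omega/K$, and put $E=(\K_G/G\varphi)_\M$. This is a $G_\M$-module and a quotient of $(\Omega/\calR f)_\M$. Since $\calR_+$ kills $\Omega/K$, the support of $E$ lies in $\operatorname{Supp}(C/IC)\cup\mathrm V(G_+)$. We have
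$$\dim C/IC\le\dim R/I+\dim C/\m C\le d-2,\qquad \dim G/G_+=d-g\le d-2.$$
So $\dim E\le d-2$. By (F1) applied to $G_\M$, it follows that $E=0$. Thus $G$ is Gorenstein, and $\beta\ge1$ because $\varphi\in[\K_G]_{\ge2}$. By Lemma \ref{filt} (3), $K=\sum_{n=1}^\beta\calR t^n$. As $\calR$ is not Gorenstein, $\beta\ge2$.

We finish with the count used in \cite[Theorem 3.9]{GMTY4}. Let $v=\mu_R(\m)$. The module $\M K$ is minimally generated by minimal generators of $\m t,\dots,\m t^\beta$ and $It^{\beta+1}$. By (F3),
$$\beta v+\mu_R(I)=\mu(\M K)\le\mu(\M)+d(\beta-1)=v+\mu_R(I)+d(\beta-1).$$
Hence $v\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (b) holds with $g=d=3$. By Lemma \ref{filt} (2), $\K_{\calR(J)}$ is generated in degrees at most $2$. Its Veronese module $K$ is then generated in degree $1$, so (a) holds. Thus in case (b) we may assume $g\ge4$.

(2) Let $\calR_\M$ be almost Gorenstein but not Gorenstein. By Lemma \ref{move} there is an admissible $f\in K_{\ge c}$. We have $\dim C(f)/\m C(f)\le g-2$, by Proposition \ref{ineq} in case (a) and by Proposition \ref{ver} in case (b). Now Proposition \ref{small} applies.

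The converse is \cite[Lemma 3.8]{GMTY4}. Indeed, if $R$ is regular and $K=\sum_{n=1}^\beta\calR t^n$, then $C=K/\calR t^\beta=Rt\oplus\dots\oplus Rt^{\beta-1}$ satisfies $\M C=\m C$, and $\m$ is generated by $d$ elements.

(1) Suppose that $\calR$ is an almost Gorenstein graded ring which is not Gorenstein. By (2), $R$ is regular and $K=\sum_{n=1}^\beta\calR t^n$ with $\beta\ge2$. By (F3), the admissible element of $K_1$ is a unit multiple of $t$. The module $K/\calR t$ has $\beta-1$ minimal generators, and it has a filtration with factors $G(-2),\dots,G(-\beta)$. So $G_\M$ has multiplicity one and is regular.

Comparing embedding dimensions gives $\mu(\m/I)+\mu(I)=d$. Hence $I$ is generated by $g$ members of a regular system of parameters. Then $b=c=g-1$, contradicting (a), and $I\not\subseteq\m^2$, contradicting (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
(1) Lemma \ref{filt} (1) gives $b=c$, and $c\le g-2$ by assumption.

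(2) Let $K$ be the graded canonical module of $\calR(I)$, which need not be Cohen-Macaulay now. Then $K^{(n)}$ is that of $\calR(I^n)$, and it is generated in degree $1$ for $n\gg0$. For such $n$, if $\calR(I^n)$ is almost Gorenstein, then $b=c=1$ for $I^n$, and $\calR(I^n)$ is Gorenstein by Theorem \ref{main} (2).

If $\calR(I^n)$ and $\calR(I^{n'})$ are both Gorenstein, then $I^{nn'-n}\cong K_{nn'}\cong I^{nn'-n'}$. Isomorphic ideals of grade at least two are equal, so $n=n'$.
\end{proof}

\section{Rees algebras whose canonical modules are generated in degree one}

In this section $\calR$ is Cohen-Macaulay and $b=1$, so that $K=\omega t\calR$ with $\omega=\omega_1\subseteq\K_R$. By Lemma \ref{filt} (2), the equality $b=1$ is automatic when $d=2$. For two-dimensional Gorenstein rings, condition (3) below is the sufficient condition of \cite[Theorem 2.3]{GMTY1}, which is also the main tool of \cite{GMTY3}.

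\begin{thm}\label{level}
Suppose that $\calR$ is not Gorenstein. Then the following are equivalent.
\begin{enumerate}[$(1)$]
\item $\calR_\M$ is an almost Gorenstein local ring.
\item $\calR$ is an almost Gorenstein graded ring.
\item There are $h\in\omega$, $a\in I$, and $x_1,\dots,x_{d-1}\in\m$ with
$$I\omega=a\omega+Ih\quad\text{and}\quad\m\omega=(x_1,\dots,x_{d-1})\omega+\m h.$$
\end{enumerate}
These conditions imply $g=2$. If in addition $R$ is Gorenstein, they imply that $R/\omega$ is Cohen-Macaulay of dimension $d-2$ and that $I$ is not generically a complete intersection.
\end{thm}

\begin{proof}
$(3)\Rightarrow(2)$ The equalities give $\M K=(x,at)K+\M ht$. So $ht$ is admissible by (F1) and (F2).

$(2)\Rightarrow(1)$ This is clear.

$(1)\Rightarrow(3)$ Let $f$ be admissible and write $f=ht+f'$ with $f'\in K_{\ge2}\subseteq\M K$. By (F3) and Nakayama's lemma, $\M K_\M=(\xi)K_\M+\M\calR_\M ht$. Hence $ht$ is admissible.

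Put $C=K/\calR ht$. Proposition \ref{ineq} gives $\dim C/\m C\le1$, so $C/(\m,at)C$ has finite length for some $a\in I$. Then $C_{n+1}=at\,C_n$ for $n\gg0$, and $at$ generates a reduction of $\calR_+$ on $C$. Moreover $\Ann_RC=\Ann_RC_1$, and $C_1\subseteq\K_R/Rh$ has dimension at most $d-1$. So some $x=x_1,\dots,x_{d-1}$ generates a reduction of $\m$ on $C$. Thus $(x,at)$ is a reduction of $\M$ on $C$, and $\M C=(x,at)C$ by (F2).

In degree $1$ this reads $\m\omega\subseteq(x)\omega+Rh$. Since $h\notin\m\omega$ by (F3), the second equality of (3) follows. In degree $2$ it reads $I\omega=a\omega+(x)I\omega+Ih$, and Nakayama's lemma gives the first.

Now assume these conditions. We have $b=c=1$. If $g\ge3$, Theorem \ref{main} (2) would give $c\ge2$. Hence $g=2$.

Let $R$ be Gorenstein, so that $I\subseteq\omega\subsetneq R$. The element $at$ is part of a system of parameters of $C_\M$. Hence $\omega/Rh=C/atC$ is Cohen-Macaulay of dimension $d-1$. Therefore $\operatorname{depth}R/\omega\ge d-2\ge\dim R/\omega$. A minimal prime $\p$ of $\omega$ has height two and contains $I$. If $I_\p$ were a complete intersection, its associated graded ring would have $\rma$-invariant $-2$. This is impossible, because $([\K_G]_1)_\p=(R/\omega)_\p\ne0$.
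\end{proof}

The linearly presented ideals of \cite[Section 3]{GMTY1} have $b=1$ and non-Gorenstein Rees algebras, and they are generically complete intersections when $d\ge3$. So the negative part of \cite[Theorem 3.1]{GMTY1} is a special case of the last assertion.

\section{The Rees algebras of $\m$-primary ideals}

Throughout this section $d\ge3$, the ideal $I$ is $\m$-primary, and $Q$ is a parameter ideal which is a reduction of $I$. Let $Q^*\subseteq G$ be generated by the image of $Qt$, and put $\overline G=G/Q^*$. When $G$ is Cohen-Macaulay, $\overline G=\gr_I(R/Q)$. In that case $\rma(G)\le-2$ is equivalent to $I^{d-1}\subseteq Q$.

\begin{prop}\label{colon}
Suppose that $R$ is Gorenstein and $G$ is Cohen-Macaulay with $\rma(G)\le-2$. Then $\calR$ is an almost Gorenstein graded ring if and only if the two inclusions in Theorem \ref{GSthm} $(2)$ hold for $1\le j\le d-2$.
\end{prop}

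\begin{proof}
The ring $\calR$ is Cohen-Macaulay by \cite{GS}, and $\omega_1=R$. By (F3), $\calR$ is an almost Gorenstein graded ring exactly when $t$ is admissible. The module $C=K/\calR t$ has components $C_n=\omega_n/I^{n-1}$, so it is killed by a power of $\m$. Thus $Qt$ generates a reduction of $\M$ on $C$, and the condition is that $\M$ kill $C/QtC$.

The generators of $Q^*$ form a regular sequence on $\K_G$. By the Valabrega-Valla criterion \cite{VV}, applied to the filtration $\{\omega_n\}$, we get $Q\cap\omega_n=Q\omega_{n-1}$ for $n\ge1$. Together with \eqref{art}, this gives
$$\ell\bigl((\omega_{n-1}+Q)/(\omega_n+Q)\bigr)=\ell(\overline G_{d-n}).$$
Hence $\omega_d\subseteq Q$, and for $1\le n\le d$ we have
$$\ell\bigl((\omega_n+Q)/Q\bigr)=\ell\bigl(R/(Q+I^{d-n})\bigr)=\ell\bigl((Q:I^{d-n})/Q\bigr).$$
As $I^{d-n}\omega_n\subseteq\omega_d\subseteq Q$, it follows that $\omega_n+Q=Q:I^{d-n}$ (compare \cite{HKU}). Therefore
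$$C/QtC\cong\bigoplus_{n=2}^{d-1}\frac{Q:I^{d-n}}{Q+I^{n-1}}.$$
With $j=d-n$, the two inclusions say that $\m$ and $It$ kill this module.
\end{proof}

The main step is to show that every other almost Gorenstein graded Rees algebra attains the bound of Lemma \ref{filt} (2).

\begin{prop}\label{dich}
Suppose that $\calR$ is an almost Gorenstein graded ring. Then either $R$ is Gorenstein and $\rma(G)\le-2$, or $b=d-1$.
\end{prop}

\begin{proof}
Let $ht\in K_1$ be admissible and put $C=K/\calR ht$. By (F1), $\K_R/Rh$ is zero or Cohen-Macaulay of dimension $d-1$. The module $\K_R/\omega_1=[\K_G]_1$ has finite length. So if $C_1=\omega_1/Rh$ is zero, then $\K_R=\omega_1=Rh$, which is the first alternative. Assume from now on that $C_1\neq0$.

Dualizing $0\to\calR(-1)\to K\to C\to0$ gives $\mathbf R\!\Hom_\calR(C,K)\cong C(1)[-1]$. Put $(-)^\dagger=\mathbf R\!\Hom_\calR(-,K)[d+1]$. On modules of finite length this is the graded Matlis dual. If $y$ is a sequence of $s$ homogeneous elements whose degrees have sum $\iota$, then
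\begin{equation}\label{dual}
\Kos_\bullet(y;C)^\dagger\cong\Kos_\bullet(y;C)(\iota+1)[d-s].
\end{equation}

\smallskip
{\it Step 1. There is a sequence $q=a_1t,a_2t,x_3,\dots,x_d$, with $a_i\in I$ and $x_i\in\m$, which is independent on $C_\M$.}

Let $\p$ be an associated prime of $C_1$. It has height one, so $I\not\subseteq\p$. Hence $\mathfrak P=\p R[t]\cap\calR$ lies in the support of $C$. Put $\overline R=R/\p$ and
$$B=\gr_\M(\calR/\mathfrak P)=\bigoplus_{j,n}\m^jI^n\overline R/\m^{j+1}I^n\overline R.$$
For $j,n\gg0$ the length of $\overline R/\m^jI^n\overline R$ is a polynomial of degree $d-1$. All its coefficients of top degree are positive, being multiples of mixed multiplicities \cite[Chapter 17]{SH}. So the Hilbert polynomial of $B$ has degree $d-2$, and $j^{d-3}n$ occurs in it with positive coefficient.

Write $B=k[X,T]/\mathfrak b$, where the variables $X$ correspond to generators of $\m$ and the variables $T$ to generators of $It$. The standard monomials for an initial ideal of $\mathfrak b$ form a finite disjoint union of sets $\{u\cdot u'\mid u'\text{ a monomial in }\Sigma\}$, where $u$ is a monomial and $\Sigma$ is a set of variables. The term $j^{d-3}n$ forces some $\Sigma$ to consist of $d-2$ variables $X$ and two variables $T$. These are algebraically independent modulo the initial ideal, hence modulo $\mathfrak b$. Lemma \ref{indep} (1) now gives $q$.

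\smallskip
{\it Step 2. We have $\operatorname{depth}_RC_1=1$.}

By Theorem \ref{key} there is a homogeneous $z\in\Ext^d_\calR(k,C)$ such that $\gamma_q(z)\in C/\M C$ is nonzero, say of degree $n$. Since $\Ext^d_\calR(k,C)$ is the lowest cohomology of $\mathbf R\!\Hom_\calR(k,C)$, the element $z$ gives the first of the graded morphisms
$$k(-n)\to\mathbf R\!\Hom_\calR(k,C)(-2)[d]\to\Kos_\bullet(q;C)\to C/\M C.$$
Their composite sends $1$ to $\pm\gamma_q(z)$. So $k(-n)$ is a direct summand of $\Kos_\bullet(q;C)$ in the derived category. By \eqref{dual}, so is $k(-(3-n))$. Since $C$ lives in positive degrees, one of $n$ and $3-n$ equals $1$.

Taking components of degree $1$, we see that $k$ is a direct summand of $\Kos_\bullet(x_3,\dots,x_d;C_1)$ in the derived category of $R$. This complex has length $d-2$, so $\Ext^j_R(k,C_1)\ne0$ for some $j\le d-2$. In particular $C_1\ne\K_R/Rh$. The sequence
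$$0\to C_1\to\K_R/Rh\to\K_R/\omega_1\to0$$
now gives $\operatorname{depth}_RC_1=1$, because $d-1\ge2$.

\smallskip
{\it Step 3. We have $b\ge d-1$.}

Let $y$ consist of $v$ minimal generators of $\m$ and $w$ minimal generators of $It$. We claim that the natural map
$$\rmH_j(y;C)\longrightarrow\Kos_j(y;C/\M C)$$
is injective for all $j$. To check this, localize at $\M$ and change the generators to $\xi,y'$, where $\M C_\M=(\xi)C_\M$. Then $\Kos_\bullet(\xi,y';C_\M)\to\Kos_\bullet(y';C/\M C)$ is a quasi-isomorphism. It factors through $\Kos_\bullet(\xi,y';C/\M C)$, whose differential is zero. This proves the claim. Consequently $\rmH_j(y;C)$ lives in degrees at most $b+j$.

The component $\rmH_j(y;C)_1$ is the Koszul homology of $C_1$ on the generators of $\m$. By Step 2 it is nonzero for $j=v-1$. Applying \eqref{dual} with $s=v+w$ and $\iota=w$, we get $\rmH_{w-d+1}(y;C)_w\ne0$. Thus $w\le b+w-d+1$, as required.
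\end{proof}

\begin{proof}[Proof of Theorem \ref{GSthm}]
The implication $(2)\Rightarrow(1)$ follows from Proposition \ref{colon}, and the last assertion follows from Lemma \ref{move}.

Assume (1). If $I=\m=Q$, then (2) is clear. If $I=\m\ne Q$, then $(Q+I^2):I=I$ by Nakayama's lemma. So we may assume this equality. It says that the socle of $\overline G$ vanishes in degree $0$. By \eqref{art}, $\K_G$ is then generated in degrees at most $d-1$, and Lemma \ref{filt} (1) gives $b\le d-2$. Now (2) follows from Propositions \ref{dich} and \ref{colon}.
\end{proof}

We end with two examples. The first shows that Theorem \ref{GSthm} produces non-Gorenstein Rees algebras over singular rings.

\begin{ex}
Let $d\ge5$, $R=k[[x_1,\dots,x_d,y,z]]/(yz,\,y^2-z^{d-2})$, $I=\m$, and $Q=(x_1,\dots,x_d)$. Then $G=k[x_1,\dots,x_d,y,z]/(yz,y^2,z^{d-1})$ is Cohen-Macaulay but not Gorenstein, and $\m^{d-1}\subseteq Q$. For $2\le j\le d-2$ we have $Q:\m^j=Q+(y,z^{d-1-j})$, so $\m(Q:\m^j)\subseteq Q+\m^{d-j}$. The case $j=1$ is trivial. Hence $\calR(\m)$ is an almost Gorenstein graded ring which is not Gorenstein.
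\end{ex}

The second shows that the hypothesis on $I$ in Theorem \ref{GSthm} cannot be dropped, even for normal ideals in regular rings.

\begin{ex}\label{236}
Let $R=k[[x,y,z]]$ and let $I$ be the integral closure of $(x^6,y^3,z^2)$. Then $\calR$ is an almost Gorenstein graded ring with $\rma(G)=-1$.
\end{ex}

\begin{proof}
Give $x,y,z$ the weights $1,2,3$, and let $F_n$ be generated by the monomials of weight at least $n$. Every monomial of weight at least $12$ is divisible by $x^6$, $y^3$, $z^2$, or $xyz$. Hence $I^n=F_{6n}$, and $\calR$ is normal. A normal affine semigroup ring is Cohen-Macaulay, and its interior monomials span the canonical module \cite[Theorem 6.3.5]{BH}. Thus $\calR$ is Cohen-Macaulay and $\omega_n=F_{6n-5}$. In particular $\omega_1=\m$ and $\rma(G)=-1$.

Put $\overline R=k[[y,z]]$ and $C=K/\calR xt=\bigoplus_{n\ge1}F_{6n-5}\overline R\,t^n$. This module has rank one over the Rees algebra of $I\overline R=(y^3,y^2z,z^2)$. That algebra has multiplicity $3$, because $\mu(\m^jI^n\overline R)=j+2n+1$. The elements $yt$, $zt$, and $y^2zt^2$ are part of a minimal generating set of $C$, since $y^2z$ has weight $7$ and $(y,z)I\overline R\subseteq F_8\overline R$. So $\mu(C)\ge3=\mathrm e^0_\M(C)$. As $C_\M$ is Cohen-Macaulay by (F1), it is an Ulrich module.
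\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
{\sc V. Barucci and R. Fr\"oberg}, One-dimensional almost Gorenstein rings, {\em J. Algebra}, {\bf 188} (1997), 418--442.

\bibitem{BH}
{\sc W. Bruns and J. Herzog}, Cohen-Macaulay Rings, revised edition, {\em Cambridge University Press}, 1998.

\bibitem{ES}
{\sc D. Eisenbud and F.-O. Schreyer}, Resultants and Chow forms via exterior syzygies (with an appendix by J. Weyman), {\em J. Amer. Math. Soc.}, {\bf 16} (2003), 537--579.

\bibitem{GMP}
{\sc S. Goto, N. Matsuoka and T. T. Phuong}, Almost Gorenstein rings, {\em J. Algebra}, {\bf 379} (2013), 355--381.

\bibitem{GMTY1}
{\sc S. Goto, N. Matsuoka, N. Taniguchi and K.-i. Yoshida}, The almost Gorenstein Rees algebras over two-dimensional regular local rings, arXiv:1506.06480.

\bibitem{GMTY2}
{\sc S. Goto, N. Matsuoka, N. Taniguchi and K.-i. Yoshida}, The almost Gorenstein Rees algebras of parameters, arXiv:1507.02556.

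\bibitem{GMTY3}
{\sc S. Goto, N. Matsuoka, N. Taniguchi and K.-i. Yoshida}, On the almost Gorenstein property in Rees algebras of contracted ideals, arXiv:1604.04747.

\bibitem{GMTY4}
{\sc S. Goto, N. Matsuoka, N. Taniguchi and K.-i. Yoshida}, Almost Gorenstein Rees algebras of $p_g$-ideals, good ideals, and powers of the maximal ideals, arXiv:1607.05894.

\bibitem{GRTT}
{\sc S. Goto, M. Rahimi, N. Taniguchi and H. L. Truong}, When are the Rees algebras of parameter ideals almost Gorenstein graded rings?, arXiv:1602.01378.

\bibitem{GS}
{\sc S. Goto and Y. Shimoda}, On the Rees algebras of Cohen-Macaulay local rings, Commutative algebra (Fairfax, Va., 1979), 201--231, Lecture Notes in Pure and Appl. Math., 68, Dekker, New York, 1982.

\bibitem{GTT}
{\sc S. Goto, R. Takahashi and N. Taniguchi}, Almost Gorenstein rings -- towards a theory of higher dimension, {\em J. Pure Appl. Algebra}, {\bf 219} (2015), 2666--2712.

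\bibitem{GW}
{\sc S. Goto and K.-i. Watanabe}, On graded rings, I, {\em J. Math. Soc. Japan}, {\bf 30} (1978), 179--213.

\bibitem{HKU}
{\sc W. Heinzer, M.-K. Kim and B. Ulrich}, The Gorenstein and complete intersection properties of associated graded rings, {\em J. Pure Appl. Algebra}, {\bf 201} (2005), 264--283.

\bibitem{HSV}
{\sc J. Herzog, A. Simis and W. V. Vasconcelos}, On the canonical module of the Rees algebra and the associated graded ring of an ideal, {\em J. Algebra}, {\bf 105} (1987), 285--302.

\bibitem{SH}
{\sc I. Swanson and C. Huneke}, Integral Closure of Ideals, Rings, and Modules, {\em Cambridge University Press}, 2006.

\bibitem{TVZ}
{\sc N. V. Trung, D. Q. Vi\^et and S. Zarzuela}, When is the Rees algebra Gorenstein?, {\em J. Algebra}, {\bf 175} (1995), 137--156.

\bibitem{VV}
{\sc P. Valabrega and G. Valla}, Form rings and regular sequences, {\em Nagoya Math. J.}, {\bf 72} (1978), 93--101.

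\end{thebibliography}
\end{document}
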